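\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\cw}{\mathrm{cw}}
\newcommand{\lcw}{\mathrm{lcw}}
\newcommand{\dOr}{$d$-\textsc{Orientable Deletion}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Tight Bounds for Orientable Deletion on Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \dOr\ one removes as few vertices as possible from a graph so that the remaining edges can be directed with all in-degrees at most $d$. Hanaka, Katsikarelis, Lampis, Otachi and Sikora solved the problem in time $O^*(d^{O(d\cdot\cw)})$, where $\cw$ is the clique-width, and proved it W[1]-hard for $\cw$ alone. We improve both results.
\begin{itemize}
\item For every $d\ge1$ we determine the exact base of the exponent for linear clique-width. The problem can be solved in time $O^*(c_d^{\lcw})$ and, under the SETH, not in time $O^*((c_d-\epsilon)^{\lcw})$. Here $c_d=7,26,92,332,1216,\ldots$ is an explicit integer of order $4^d/\sqrt d$.
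\item For clique-width we give an algorithm with base $O(4^d/\sqrt d)$, which is optimal up to a constant factor. For $d=1$, that is, for \textsc{Pseudoforest Deletion}, we obtain the optimal running time $O^*(7^{\cw})$.
\item When $d$ is part of the input, the problem is NP-hard on graphs of linear clique-width at most $13$. Under the ETH it cannot be solved there in time $2^{o(d)}n^{O(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

We consider the following problem. Given a graph $G$ and an integer $d$, find a smallest set of vertices whose removal leaves a \emph{$d$-orientable} graph, that is, one with an orientation of maximum in-degree at most $d$. The cases $d=0$ and $d=1$ are \textsc{Vertex Cover} and \textsc{Pseudoforest Deletion}. In general, the task is to destroy all subgraphs with more than $d$ edges per vertex, so \dOr\ is also the integer case of \textsc{Bounded-Density Vertex Deletion}~\cite{BNV,RBHN}. Our subject is its complexity on graphs supplied with a clique-width expression.

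\subparagraph*{State of the art.}
For treewidth, Hanaka et al.~\cite{HKLOS} showed that the natural base $d+2$ cannot be improved under the SETH. Much less is known for clique-width. Bodlaender, Ono and Otachi~\cite{BOO} gave an $n^{O(d\cdot\cw)}$ algorithm. Hanaka et al.\ improved this to $O^*(d^{O(d\cdot\cw)})$. For unbounded $d$ they proved W[1]-hardness and excluded time $n^{o(\cw)}$ under the ETH. These bounds leave room for a running time such as $d^{O(\cw)}n^{O(1)}$.

Raupach et al.~\cite{RBHN} recently extended the algorithm to rational density thresholds, with the same dependence on $\cw$. Micl\u{a}u\c{s}, Popa and Popa~\cite{MPP} proved W[1]-hardness for the distance to a cluster graph. To our knowledge, the bounds of~\cite{HKLOS} are still the best ones for clique-width. Among related problems, \textsc{Feedback Vertex Set} has optimal base $6$ for clique-width~\cite{BK}, and \textsc{Capacitated Vertex Cover} is NP-hard for linear clique-width $6$~\cite{LV}.

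\subparagraph*{Our contribution.}
Let $\kappa(u)$ be the largest $K$ with $\binom{K+1}2\le u$. Let $\mu$ be the symmetric function on pairs of positive integers with
\[
\mu(u,1)=\kappa(u),\qquad \mu(2,2)=2,\qquad \mu(3,2)=\mu(4,2)=\mu(6,2)=1,
\]
and with value $0$ on all remaining pairs. We define
\[
c_d=\binom{2d+2}{d+1}+\sum_{u,v=1}^d\mu(u,v)\binom{2d-u-v}{d-u}.
\]

Our first result is that, under the SETH, $c_d$ is the optimal base for linear clique-width for every $d\ge1$ (Theorems~\ref{thm:seth} and~\ref{thm:lcw}). It rests on a min-max theorem about orientations of bicliques (Theorem~\ref{thm:minmax}). The relevant compatibility matrix has a triangular submatrix of order $c_d$, and its ones can be covered by $c_d$ rectangles. The submatrix gives the lower bound and the cover gives the algorithm.

Second, for arbitrary expressions we give an algorithm with running time $2^{O(d)}C_d^{\cw}n^{O(1)}$, where $C_d=O(c_d)$ and $C_1=c_1=7$ (Theorem~\ref{thm:cw}). The lower bound applies here too. Hence the optimal base for clique-width is $\Theta(4^d/\sqrt d)$, whereas the previous algorithm had base $d^{O(d)}$. We do not know whether $c_d$ itself can be attained on non-linear expressions when $d\ge2$.

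Finally, we strengthen W[1]-hardness to NP-hardness for constant linear clique-width (Theorem~\ref{thm:np}). The same reduction shows that the exponential dependence on $d$ is needed even at constant width.

Several of our tools have a history. Orientations of a biclique are governed by the majorization conditions of Gale and Ryser~\cite{Gale,Ryser}. Triangular submatrices appear as half-induced matchings in the work of Marx, Sankar and Schepper~\cite{MSS}. Maintaining representative sets through a Boolean factorization is close in spirit to Nederlof's dynamic representative sets~\cite{Ned}. Our reductions use the repetition scheme of Lokshtanov, Marx and Saurabh~\cite{LMS} and two gadgets from~\cite{HKLOS}. That individual capacities inside a label class can cause NP-hardness was shown by Lampis and Vasilakis~\cite{LV}.

\section{Definitions and Preliminaries}

Throughout, $d\ge1$, intervals $[a,b]$ consist of integers, and $x^+=\max(x,0)$.

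\subparagraph*{Complexity background.}
The ETH states that \textsc{3-SAT} on $N$ variables has no $2^{o(N)}$ algorithm. The SETH states that for every $\epsilon>0$ there is a $q$ such that $q$-\textsc{SAT} has no $O^*((2-\epsilon)^N)$ algorithm~\cite{IP}. We use the latter in the following form.

\begin{theorem}[Lampis~\cite{Lam}]\label{thm:csp}
Assume the SETH. For all $c\ge2$ and $\epsilon>0$ there is a $q$ such that constraint satisfaction with $N$ variables, domain $[1,c]$ and arity at most $q$ cannot be solved in time $O^*((c-\epsilon)^N)$.
\end{theorem}

\subparagraph*{Graph widths.}
A clique-width expression builds a labelled graph by introducing a vertex, taking a disjoint union, renaming a label, or joining all vertices of one label to all vertices of another. It is \emph{linear} if every union adds a single vertex. In running times, $\cw$ and $\lcw$ denote the number of labels of a given expression and of a given linear expression.

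Fix an ordering of the vertices. Two vertices of a prefix are in the same \emph{class} if they have the same neighbours outside the prefix. The \emph{width} of the ordering is the largest number of classes of a prefix. A linear expression with $k$ labels introduces the vertices in an ordering of width at most $k$. Conversely, an ordering of width $k$ gives a linear expression with $k+1$ labels: use one for each class and one for the new vertex.

\subparagraph*{Loads and orientations.}
Hakimi's theorem~\cite{Hak} states that, for an integer vector $z$, a graph has an orientation with in-degrees bounded by $z$ if and only if $|E(U)|\le z(U)$ for every vertex set $U$. In a \emph{loaded} graph every vertex $v$ has a load $\ell(v)\in[0,d]$ and \emph{capacity} $d-\ell(v)$. An orientation is \emph{valid} if no in-degree exceeds the capacity.

In our reductions we also declare some pairs of vertices to be \emph{conflicts}. A vertex set is \emph{admissible} if it contains no conflict and induces a graph with a valid orientation. The gadgets of~\cite{HKLOS} turn such an instance $H$ into an ordinary graph $\hat H$. For every conflict, add $2d+2$ common neighbours of its two ends, each of load $d-1$. Then, for every vertex $v$, add a clique $K_{2d+1}$ with $\ell(v)$ of its vertices adjacent to $v$. Finally, forget the loads.

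\begin{lemma}\label{lem:gadget}
The minimum number of deletions that make $\hat H$ $d$-orientable is $|V(H)|$ minus the maximum size of an admissible set.
\end{lemma}
\begin{proof}
The clique $K_{2d+1}$ is $d$-orientable, and only with all in-degrees equal to $d$. So an intact clique directs its $\ell(v)$ edges into $v$. Deleting $v$ is at least as good as deleting from its clique, so the cliques simulate the loads.

If both ends of a conflict survive, every surviving common neighbour directs an edge into one of them. At least two common neighbours are then deleted, and it is cheaper to delete one end instead. Once an end is deleted, all common neighbours can absorb their remaining edges.
\end{proof}

An ordering of $H$ extends to $\hat H$ as follows. Each clique comes right after its vertex. The common neighbours of a conflict, each followed by its clique, come right after the clique of the later end. In any prefix, the added vertices that still have later neighbours form at most two classes: the current common neighbour and the current clique.

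A \emph{choice gadget} consists of groups of vertices of equal size, with a conflict between any two vertices from different groups. Our graphs $H$ will be partitioned into choice gadgets, and the \emph{target} is the sum of their group sizes. An admissible set reaches the target exactly when it consists of one whole group from each gadget.

\subparagraph*{Profiles.}
A \emph{profile} is a finite multiset $A$ of loads, listed in non-increasing order. We write $|A|$ for its size, $\|A\|$ for its total, and $A(x)$ for the sum of its first $x$ loads. It is \emph{small} if $|A|\le d$ and \emph{large} otherwise. There are $\binom{2d+1}d$ small profiles. We write $A\le A'$ if $|A|\le|A'|$ and $A(x)\le A'(x)$ for all $x\le|A|$.

Two profiles are \emph{compatible}, written $A\sim B$, if the biclique whose sides have loads $A$ and $B$ has a valid orientation. Put
\begin{gather*}
f_A(y)=d-|\{a\in A:a>d-y\}|,\\
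F_A(y)=\sum_{x=1}^yf_A(x)=dy-\sum_{a\in A}(a+y-d)^+.
\end{gather*}
The function $F_A$ is concave. If $|A|=d+\alpha$ and $\beta\ge0$, then $F_A(d+\beta)=d^2-\|A\|-\alpha\beta$. For a small profile $B$, let $B^*$ be the large profile consisting of $f_B(1),\ldots,f_B(d)$ and $d^2+d+1$ copies of $d-|B|$.

\begin{lemma}\label{lem:crit}\leavevmode
\begin{enumerate}
\item[(a)] $A\sim B$ if and only if $B(y)\le F_A(y)$ for all $y\le|B|$.
\item[(b)] If $|A|=d+\alpha$ and $|B|=d+\beta$ with $\alpha,\beta\ge1$, then $A\sim B$ if and only if $B(y)\le F_A(y)$ for all $y\le d$ and $\|A\|+\|B\|+\alpha\beta\le d^2$.
\item[(c)] If $B$ is small, then $B^*\sim B'$ if and only if $B'\le B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider Hakimi's condition for sets with $y$ vertices on the side of $B$. The worst such set takes the $y$ heaviest of these vertices, together with each vertex of the other side whose load $a$ satisfies $a+y>d$. This gives (a).

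Part (b) follows because $F_A$ decreases and $B(\cdot)$ does not decrease beyond $d$.

For (c), if $y\le|B|$ then $F_{B^*}(y)=\sum_{x=1}^d\min(y,d-f_B(x))=B(y)$. Indeed, both expressions count the cells in the first $y$ rows of the Ferrers diagram of $B$. Moreover $F_{B^*}(|B|+1)<0$. Now apply (a).
\end{proof}

By (a) and the symmetry of $\sim$, if $A\le A'$ and $A'\sim B$ then $A\sim B$. If $F_A(m)\ge0$, the \emph{response} $A^{[m]}$ is the profile of size $m$ with
\[
A^{[m]}(y)=\min\bigl(F_A(y),F_A(m)\bigr).
\]
Its loads are $f_A(1),f_A(2),\ldots$, taken until the total $F_A(m)$ is used up. The last one may be taken only in part, and zeros follow. By (a), a profile $B$ of size $m$ is compatible with $A$ if and only if $F_A(m)\ge0$ and $B\le A^{[m]}$.

We will also use that, for every constant $a$,
\begin{equation}\label{eq:sum}
\sum_{u,v=0}^d(u+v+1)^a\binom{2d-u-v}{d-u}=O(4^d/\sqrt d).
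\end{equation}
To see this, put $z=u+v$. The binomial coefficient is $O(2^{2d-z}/\sqrt{2d-z+1})$, and $(2d-z+1)(z+1)\ge2d+1$. In particular $c_d=\Theta(4^d/\sqrt d)$.

\section{The States of a Biclique}\label{sec:states}

\subparagraph*{Overview.}
A \emph{rectangle} is a product $\mathcal A\times\mathcal B$ of two sets of profiles in which all pairs are compatible. A sequence of compatible pairs $(A_1,B_1),\ldots,(A_c,B_c)$ is \emph{triangular} if $A_s\not\sim B_t$ whenever $s<t$. We will cover all compatible pairs by $c_d$ rectangles and find a triangular sequence of length $c_d$.

Pairs with a small side account for the term $\binom{2d+2}{d+1}$, so the work lies in pairs of large profiles. We describe the extremal such pairs by lattice walks. We then partition them into chains, each of which gives a rectangle. Finally, we select equally many pairs that can be ordered triangularly.

\subparagraph*{Tight pairs.}
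A pair $(A,B)$ of large profiles is \emph{tight} if $B=A^{[|B|]}$ and $A=B^{[|A|]}$. For a tight pair $P$ we denote its left and right profiles by $A_P,B_P$ and their sizes by $d+\alpha_P,d+\beta_P$. Then
\[
\|A_P\|+\|B_P\|+\alpha_P\beta_P=d^2.
\]
The pair is determined by $A_P$ and $\beta_P$, and also by $B_P$ and $\alpha_P$.

Every compatible pair $(A,B)$ of large profiles is \emph{dominated} by a tight pair $(A',B')$, meaning that the sizes agree, $A\le A'$ and $B\le B'$. Take $B'=A^{[|B|]}$ and $A'=B'^{[|A|]}$. A profile of size $|B|$ compatible with $A'$ is compatible with $A$, and hence is at most $B'$. So $(A',B')$ is tight.

A \emph{walk} starts at $(d,d)$ and stays in $[1,d]^2$. A \emph{left step} goes from $(u,v)$ to $(u,v-1)$ and issues a load $u$ to the left profile. A \emph{right step} goes from $(u,v)$ to $(u-1,v)$ and issues a load $v$ to the right profile. Each step lowers the product $uv$ by the load issued. There are $\binom{2d-u-v}{d-u}$ walks ending at $(u,v)$. A walk \emph{extends} each of its prefixes, including itself.

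\begin{lemma}\label{lem:walk}
Tight pairs correspond bijectively to tuples $(\pi,j,i,\alpha,\beta)$, where $\pi$ is a walk ending at some $(u,v)$ and
\[
0\le j<u,\qquad 0\le i<v,\qquad \alpha,\beta\ge1,\qquad i+j+\alpha\beta=uv.
\]
The left profile consists of the loads issued to it by $\pi$, the load $j$, and zeros up to size $d+\alpha$. The right profile is defined in the same way from $i$ and $\beta$.
\end{lemma}
\begin{proof}
Let $(A,B)$ come from a tuple. The $y$-th right step is made at first coordinate $d-y+1$. The left loads issued before it are exactly the loads of $A$ exceeding $d-y$. So this step issues $f_A(y)$. Similarly $f_A(d-u+1)=v>i$. Since $\|A\|+\|B\|+\alpha\beta=d^2$, we get $B=A^{[|B|]}$. By symmetry the pair is tight.

Conversely, given a tight pair, we build a walk from $(d,d)$. We maintain that, at $(u,v)$, the unissued loads of $A$ are at most $u$, those of $B$ are at most $v$, and together they sum to $uv-\alpha\beta$. In particular $u,v\ge1$.

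If the next load of $A$ is $u$, then $f_A(d-u+1)\le v-1$. So the next load of $B$ is at most $v-1$, and a left step preserves the invariant. Symmetrically, we make a right step if the next load of $B$ is $v$. If neither case holds, the next load $i$ of $B$ is smaller than $f_A(d-u+1)=v$. It therefore uses up the total, and only zeros follow. The same holds for the next load $j$ of $A$. Applied to the pair of a tuple, this procedure returns that tuple.
\end{proof}

\begin{lemma}\label{lem:down}
If $P$ is tight and $\beta_P\ge2$, there is a tight pair with the same left profile and with $\beta=\beta_P-1$. Its walk extends the walk of $P$. The same holds with the sides exchanged.
\end{lemma}
\begin{proof}
In the tuple of $P$, lower $\beta$ by one and add $\alpha$ to $i$. While $i\ge v$, subtract $v$ from $i$ and make a right step. Whenever this makes $u$ equal to $j$, also make a left step and set $j=0$. The left profile and the equation $i+j+\alpha\beta=uv$ are preserved, so $u,v\ge1$ throughout.
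\end{proof}

The walks that end at $(w,1)$ deserve a separate notation. Fix such a walk $\rho$. Beyond $\rho$, a tight pair whose walk extends $\rho$ has one left load $L\ge0$ and some number $L'\ge0$ of right loads equal to $1$. We denote this pair by $(L,L';\alpha,\beta)$. The only constraint is $L+L'+\alpha\beta=w$.

\subparagraph*{Chains.}
For tight pairs, write $P\preceq Q$ if
\begin{gather*}
\alpha_P\le\alpha_Q,\qquad\beta_P\le\beta_Q,\\
A_Q(x)\le A_P(x)\ \text{ and }\ B_Q(x)\le B_P(x)\qquad\text{for all }x\le d,\\
\|A_P\|-\|A_Q\|\ge\beta_P(\alpha_Q-\alpha_P),\qquad \|B_P\|-\|B_Q\|\ge\alpha_P(\beta_Q-\beta_P).
\end{gather*}
Adding inequalities shows that $\preceq$ is transitive. By Lemma~\ref{lem:crit}(b), $P\preceq Q$ implies $A_P\sim B_Q$ and $A_Q\sim B_P$. Hence a chain $\mathcal C$ of $\preceq$ gives the rectangle
\begin{equation}\label{eq:rect}
\{A:A\le A_P\text{ for some }P\in\mathcal C\}\times\{B:B\le B_P\text{ for some }P\in\mathcal C\}.
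\end{equation}

The \emph{rank} of a tight pair is $\alpha+\beta-1$ and its \emph{height} is $\alpha-\beta$. For $K\ge1$ let $\Gamma_K$ be the bipartite graph whose \emph{upper} vertices are the tight pairs of rank $K$ and whose \emph{lower} vertices are those of rank $K-1$. An upper and a lower vertex are adjacent if they share their left profile or their right profile. If a lower vertex $P$ is adjacent to $Q$, then $P\preceq Q$ by the definition of a response. Also, the walk of $P$ extends that of $Q$, by Lemma~\ref{lem:down}.

Every vertex has at most one neighbour of larger height and at most one of smaller height. So the components of $\Gamma_K$ are paths of increasing height. By Lemma~\ref{lem:down}, an upper vertex lacks a neighbour only if $\alpha=1$ or $\beta=1$. Thus a component has more upper than lower vertices only if its upper vertices have
\[
(\alpha,\beta)=(1,K),(2,K-1),\ldots,(K,1).
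\]
We call such a component a \emph{full path}. For $K=1$ it is a single vertex.

Consecutive upper vertices of a full path have a common neighbour, so one of their walks extends the other. By induction along the path, a shortest walk of an upper vertex is extended by all walks on the path. We call it the \emph{root}.

\begin{lemma}\label{lem:full}
Let $\pi$ be a walk ending at $(u,v)$. At most $\mu(u,v)$ full paths have root $\pi$, with the following exceptions. For $(u,v)=(5,2)$ there may be one, and it contains $(\pi,3,1,2,3)$ as an upper vertex. For $(u,v)=(8,2)$ there may be one, and it contains $(\pi,7,1,2,4)$ as an upper vertex. The points $(2,5)$ and $(2,8)$ are symmetric.
\end{lemma}
\begin{proof}
A full path with root $\pi$ has an upper vertex $(\pi,j,i,\alpha,\beta)$, and this vertex determines the path. From an upper vertex with parameters $(\alpha',\beta')$ to the next one, the left total drops by $\beta'-1$ and the right total grows by $\alpha'$. All vertices of the path contain the loads issued by $\pi$. Therefore
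\[
\binom\beta2\le j\le u-1,\qquad\binom\alpha2\le i\le v-1,\qquad\alpha\beta=uv-i-j>(u-1)(v-1).
\]
We count the solutions. If $v=1$, then $i=0$, $\alpha=1$ and $u-\beta\ge\binom\beta2$, which leaves $\kappa(u)$ choices. The case $u=1$ is symmetric.

Now let $u,v\ge2$, and by symmetry let $\alpha\le\beta$. If $\alpha=1$, then $\beta\ge u>\binom\beta2$. This forces $\beta=u=v=2$ and $i=j=1$. Together with its mirror image, we get two solutions at $(2,2)$.

If $\alpha\ge2$, then $\binom\alpha2\binom\beta2<\alpha\beta$, so $\alpha=2$ and $\beta\le4$. For $\beta\ge3$ the inequality $\binom\beta2(v-1)<2\beta$ gives $v=2$. For $\beta=2$ we have $(u-1)(v-1)\le3$, so up to symmetry $v=2$ again. Hence $i=1$ and $\binom\beta2\le j=2u-2\beta-1\le u-1$. The solutions are $u\in\{3,4\}$ for $\beta=2$, $u\in\{5,6\}$ for $\beta=3$, and $u=8$ for $\beta=4$.
\end{proof}

Define $\tau(u,0)=\tau(0,v)=0$ and
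\[
\tau(u,v)=\tau(u-1,v)+\tau(u,v-1)+\mu(u,v).
\]
Then $\tau(d,d)$ is the sum of $\mu$ over the endpoints of all walks, and $c_d=\binom{2d+2}{d+1}+\tau(d,d)$.

\begin{lemma}\label{lem:chains}
The tight pairs can be partitioned into at most $\tau(d,d)$ chains.
\end{lemma}
\begin{proof}
Choose a maximum matching in every $\Gamma_K$. Their union partitions the tight pairs into chains. The bottoms of these chains are the unmatched upper vertices, one in each full path. It remains to save one chain for every exceptional full path of Lemma~\ref{lem:full}.

Consider such a path, with root $\pi$ ending at $(w+1,2)$, where $w\in\{4,7\}$. Let $Q$ be its vertex named in that lemma. Let $\rho$ be $\pi$ followed by a right step and a left step, so that $\rho$ ends at $(w,1)$. In the notation for pairs extending $\rho$, we have the paths
\begin{align*}
&(2,0;1,2),\ (0,0;2,2),\ (0,2;2,1)&&\text{in }\Gamma_3,\text{ if }w=4,\\
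&(4,0;1,3),\ (1,0;2,3),\ (1,2;2,2)&&\text{in }\Gamma_4,\text{ if }w=7.
\end{align*}

Each of them is a whole component. Indeed, a further neighbour would be an upper vertex sharing the left profile of the first vertex or the right profile of the last one. Its walk would be a prefix of the walk of that vertex. The shared profile has two nonzero loads that are not issued before the last step of $\rho$. A tight pair has at most one nonzero load per side outside its walk, so the walk of the neighbour extends $\rho$. But then the neighbour has $L'=-1$ or $L=-1$, which is impossible.

Let $P$ be the first vertex of the displayed path. We may choose the matchings so that $P$ is unmatched in this path and $Q$ is unmatched in its full path. Then $P$ is the top of a chain and $Q$ is the bottom of a chain. Their nonzero loads beyond $\pi$, written as (left $\mid$ right), are as follows.
\[
\begin{array}{c|cc|cc}
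w&P&(\alpha_P,\beta_P)&Q&(\alpha_Q,\beta_Q)\\\hline
4&(4,2\mid2)&(1,2)&(3\mid1)&(2,3)\\
7&(7,4\mid2)&(1,3)&(7\mid1)&(2,4)
\end{array}
\]
In both rows $P\preceq Q$, so the two chains can be concatenated. Different exceptional paths use different components, so all these savings can be made together.
\end{proof}

\subparagraph*{Acyclic sets.}
For distinct tight pairs, write $P\to Q$ if $A_P\sim B_Q$. A set on which this relation is acyclic can be ordered as a triangular sequence.

\begin{lemma}\label{lem:tworanks}
Every independent set of $\Gamma_K$ is acyclic.
\end{lemma}
\begin{proof}
Suppose that it contains a cycle $P_1\to\cdots\to P_r\to P_1$. Write $P_t=(A_t,B_t)$, with parameters $\alpha_t,\beta_t$ and indices modulo $r$. By Lemma~\ref{lem:crit}(b),
\begin{equation}\label{eq:cyc}
\|A_t\|+\|B_{t+1}\|+\alpha_t\beta_{t+1}\le d^2=\|A_t\|+\|B_t\|+\alpha_t\beta_t.
\end{equation}
The function $h(z)=(z-K)(z-K-1)$ is non-negative on the integers and vanishes at each $\alpha_t+\beta_t$. Summing \eqref{eq:cyc}, we get
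\[
0\le\sum_th(\alpha_t+\beta_{t+1})=2\sum_t(\alpha_t\beta_{t+1}-\alpha_t\beta_t)\le0.
\]
So \eqref{eq:cyc} always holds with equality, and $\alpha_t+\beta_{t+1}\in\{K,K+1\}$. Let $R_t$ be a tight pair dominating $(A_t,B_{t+1})$. It is a vertex of $\Gamma_K$, and its totals are $\|A_t\|$ and $\|B_{t+1}\|$.

For vertices $X,Y$ of $\Gamma_K$, call $(X,Y)$ an \emph{$A$-move} if $A_X\le A_Y$ with equal sizes and totals. Call it a \emph{$B$-move} if $B_Y\le B_X$ with equal sizes and totals. A move is \emph{strict} if the two profiles compared are different. Thus $P_1,R_1,P_2,R_2,\ldots$ is a closed sequence of moves. We claim that no closed sequence of moves contains a strict one.

In $\Gamma_K$ the height determines $(\alpha,\beta)$. A move changes the height by at most one, and all moves between two given consecutive heights are of the same kind. Since responses reverse $\le$, a move within one height is of both kinds, and it is strict for both or for neither.

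If the height is not constant, take a maximal stretch at the largest height, together with the moves entering and leaving it. All these moves are of one kind. They can be replaced by a single move, which is strict if one of them was. Repeating this, we reach a closed sequence at constant height. It consists of $A$-moves, so by antisymmetry none of them is strict. This proves the claim.

Hence $R_t=(A_t,B_{t+1})$. By independence, $P_t$ and $P_{t+1}$ share no profile, so $R_t$ differs from both. Now $P_1,R_1,P_2,R_2,\ldots$ traverses edges of $\Gamma_K$ that alternately share the left and the right profile. It is closed and never backtracks, which is impossible in a forest.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If $\pi$ is a walk ending at $(u,v)$, there is an acyclic set of $\tau(u,v)$ tight pairs whose walks extend $\pi$.
\end{lemma}
\begin{proof}
We use induction on $u+v$, and by symmetry assume $u\ge v$.

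Suppose that $\mu(u,v)=0$. Take the union of the sets given for the two one-step extensions of $\pi$. Let $P$ continue $\pi$ with a left step and let $Q$ continue it with a right step. For $y=d-u+1$, the first $y-1$ loads of $B_Q$ are $f_{A_P}(1),\ldots,f_{A_P}(y-1)$. The next one is $v>f_{A_P}(y)$. So $P\not\to Q$, and the union is acyclic.

Suppose that $v=1$, and put $K=\kappa(u)$. Take all pairs of rank $K$ that extend $\pi$. They are acyclic by Lemma~\ref{lem:tworanks}, and their number is
\[
\sum_{\alpha=1}^K\bigl(u+1-\alpha(K+1-\alpha)\bigr)=\sum_{s=1}^K\Bigl(u+1-\binom{s+1}2\Bigr)=\sum_{w=1}^u\kappa(w)=\tau(u,1).
\]

There remain $v=2$ and $u=2,3,4,6$, for which $\tau(u,2)=6,11,18,38$. Fix $\alpha,\beta$ with product $s\le u$, and count the tight pairs extending $\pi$. Exactly $s$ of them have a walk ending with second coordinate $2$, one for each $j\in[0,s-1]$. There are $\sum_{w=s}^u(w+1-s)=\binom{u+2-s}2$ others. So there are $6$, $10$ and $16$ pairs of rank $2$ for $u=2,3,4$, and $36$ pairs of rank $3$ for $u=6$.

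Every walk ending at $(3,2)$, $(4,2)$, $(5,2)$ or $(6,2)$ is the root of a full path. The table lists the upper vertices in order, by their nonzero loads beyond the root. The lower vertices combine the left part of an entry with the right part of the next. Each of these is of the form in Lemma~\ref{lem:walk}.
\[
\begin{array}{cc|llll}
\text{root}&K&\alpha=1&\alpha=2&\alpha=3&\alpha=4\\\hline
(3,2)&3&(3\mid-)&(1\mid1)&(-\mid2,1)\\
(4,2)&3&(4,1\mid-)&(3\mid1)&(2\mid2,1)\\
(5,2)&4&(5,1\mid-)&(3\mid1)&(1\mid2,1)&(-\mid2,2,2)\\
(6,2)&4&(6,2\mid-)&(5\mid1)&(3\mid2,1)&(2\mid2,2,2)
\end{array}
\]
Replacing the lower vertices of a full path by its upper vertices gains one pair and preserves independence in $\Gamma_K$. We use the first row for $u=3$, the first two rows for $u=4$, and the last two rows for $u=6$. This gives independent sets of sizes $6,11,18,38$, and Lemma~\ref{lem:tworanks} applies.
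\end{proof}

\begin{theorem}\label{thm:minmax}
The compatible pairs of profiles can be covered by $c_d$ rectangles, and there is a triangular sequence of length $c_d$.
\end{theorem}
\begin{proof}
For each small profile $A$ take the rectangle $\{A\}\times\{B:A\sim B\}$ and its transpose. These are $2\binom{2d+1}d=\binom{2d+2}{d+1}$ rectangles. Every other compatible pair is dominated by a tight pair. So it lies in the rectangle \eqref{eq:rect} of a chain from Lemma~\ref{lem:chains}.

For the sequence, list the pairs $(B^*,B)$ with $B$ small, following a linear extension of $\le$. Continue with the $\tau(d,d)$ tight pairs that Lemma~\ref{lem:acyclic} gives for the empty walk, in triangular order. End with the pairs $(A,A^*)$ with $A$ small, in the reverse of the linear extension. By Lemma~\ref{lem:crit}(c), the first and last parts are triangular, and no profile $B^*$ is compatible with a large profile. So the whole sequence is triangular.
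\end{proof}

\section{SETH Lower Bound for Linear Clique-Width}

\subparagraph*{Construction.}
Fix $d$ and put $c=c_d$. Let $(A_1,B_1),\ldots,(A_c,B_c)$ be a triangular sequence, and let $p=\max_s(|A_s|+|B_s|)$. Take a constraint satisfaction instance with $N$ variables, domain $[1,c]$ and $m$ constraints of arity at most $q$. We may assume that each constraint is satisfiable on its own. The loaded graph $H$ has $N(c-1)+1$ consecutive \emph{blocks} of $m$ columns. In each block, every constraint is assigned to one column.
\begin{enumerate}
\item For every variable and column, make a choice gadget with $c$ groups of size $p$. Group $s$ has \emph{out-vertices} with profile $A_s$ and \emph{in-vertices} with profile $B_s$, and is padded with vertices of load $0$.
\item For every variable, make all of its out-vertices in a column adjacent to all of its in-vertices in the next column.
\item For every column, make a choice gadget with one single-vertex group, of load $0$, for each satisfying assignment $\sigma$ of its constraint. For each variable $x$ of the constraint and each $s\ne\sigma(x)$, put this vertex in conflict with all vertices of group $s$ of $x$ in that column.
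\end{enumerate}

\begin{lemma}\label{lem:sethcorrect}
The instance is satisfiable if and only if an admissible set of $H$ reaches the target.
\end{lemma}
\begin{proof}
Given a satisfying assignment, select the corresponding group in every gadget. There are no conflicts. The selected graph consists of isolated vertices and disjoint bicliques with profiles $A_s,B_s$, so it has a valid orientation.

Conversely, a set reaching the target selects a value for every variable in every column. If a variable has values $s$ and $s'$ in consecutive columns, then $A_s\sim B_{s'}$, and so $s'\le s$. There are thus at most $N(c-1)$ changes in total. Some block contains none, and by step~3 its assignment satisfies all constraints.
\end{proof}

\begin{lemma}\label{lem:sethwidth}
The graph $\hat H$ has an ordering of width at most $N+c^q+cp+3$.
\end{lemma}
\begin{proof}
Proceed column by column. In each column place the constraint gadget first, and then the variable gadgets one at a time. We allow a separate class for each vertex of the current constraint gadget and of the current variable gadget. For each variable, the other out-vertices that still have later neighbours form one class. The vertices added in $\hat H$ need two classes, and the vertices without later neighbours need one.
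\end{proof}

\begin{theorem}\label{thm:seth}
Let $d\ge1$ and $\epsilon>0$. Unless the SETH fails, \dOr\ cannot be solved in time $O^*((c_d-\epsilon)^{\lcw})$, even when a linear expression is given.
\end{theorem}
\begin{proof}
Choose $q$ by Theorem~\ref{thm:csp}. The construction takes polynomial time, and $c,p,q$ are constants. By Lemma~\ref{lem:sethwidth} we obtain a linear expression with $N+O(1)$ labels. By Lemmas~\ref{lem:gadget} and~\ref{lem:sethcorrect}, the supposed algorithm would decide the instance in time $O^*((c_d-\epsilon)^N)$.
\end{proof}

\section{Algorithm for Linear Clique-Width}

The algorithm indexes its table by the rectangles of Theorem~\ref{thm:minmax}. Extending all profiles of one rectangle need not lead into a single other rectangle. We avoid this difficulty by storing an actual partial solution in each entry. For fixed $d$ the cover is a fixed object, and membership in its sides can be tested in polynomial time.

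\begin{theorem}\label{thm:lcw}
For every fixed $d\ge1$, given a linear expression, \dOr\ can be solved in time $O^*(c_d^{\lcw})$.
\end{theorem}
\begin{proof}
We process the vertices in the order of the expression. A new vertex $v$ is handled by the following steps.
\begin{enumerate}
\item Decide whether to keep $v$.
\item For each class adjacent to $v$ in turn, orient the edges between it and $v$.
\item Make $v$ a class of its own.
\item Merge, two at a time, classes that now have the same later neighbours.
\end{enumerate}
There are never more than $\lcw+1$ classes.

A \emph{partial solution} is a set of kept vertices together with a $d$-orientation of the processed edges between them. The in-degrees of the kept vertices of a class $X$ form a profile $A_X$. An \emph{index} assigns a rectangle of the cover to every class. Between steps 1 and 3 it also records the status of $v$, which is either ``deleted'' or its in-degree. Each index stores at most one partial solution. That solution has the recorded status, and each $A_X$ lies in the left side of the rectangle of $X$.

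To perform a step, extend every stored solution in all possible ways. In step~2, at most $d$ edges enter $v$ and only the in-degrees of their tails matter, so a constant number of extensions suffices. Offer each extension to all indices that may store it and that agree with its old index on the classes not involved in the step. Each index retains an offer with the most kept vertices. A step involves at most two classes, so it takes time $O^*(c_d^{\lcw})$.

For correctness, fix an optimal kept set $S$ with a $d$-orientation $\Lambda$. For a class $X$, consider the vertices $w\in S$ whose edges to $X$ exist and are still unprocessed. Let $B_X$ contain a load $d-z_w$ for each of them, where $z_w$ is the number of arcs of $\Lambda$ from $X\cap S$ to $w$. We claim that some index always has the following properties.
\begin{itemize}
\item For every class $X$, the right side of its rectangle contains $B_X$.
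\item It stores a solution that keeps at least as many processed vertices as $S$.
\item If it records a status, then $v$ is kept exactly when $v\in S$. In that case the in-degree of $v$ is at most its in-degree in $\Lambda$ on the processed edges.
\end{itemize}
The stored solution then satisfies $A_X\sim B_X$ for every $X$.

In step~1 we follow $S$. In step~2, suppose that $v$ is kept. Take a valid orientation witnessing $A_X\sim B_X$ and use its edges at $v$. At most $z_v$ of them enter $v$, and the remaining edges show that the new $A_X$ is compatible with the new $B_X$. If $v$ is deleted, neither profile changes. In step~3, $\Lambda$ shows that $A_{\{v\}}\sim B_{\{v\}}$. In step~4 the numbers $z_w$ of the two classes add up, so their two valid orientations combine into one for the merged class.

In steps 2--4, some rectangle contains the new compatible pair, and the extension is offered to the corresponding index. The claim follows by induction. At the end, the table contains an optimal solution.
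\end{proof}

\section{Algorithm for Clique-Width}

For general expressions we need a set of states that supports joins between classes and a fast union operation. In this section $d$ is part of the input.

\subparagraph*{States.}
Let $\mathcal S$ consist of the small profiles, the profiles $B^*$ with $B$ small, and the left profiles of tight pairs. These three kinds have different sizes. By Lemma~\ref{lem:walk}, a walk ending at $(u,v)$ belongs to at most $(uv)^2$ tight pairs. So $|\mathcal S|=O(4^d/\sqrt d)$ by \eqref{eq:sum}. For $d=1$ we have $|\mathcal S|=3+3+1=7$.

For a profile $A$ and a state $R$, let $A\sqsubseteq R$ mean $A\sim B$ if $R=B^*$, and $A\le R$ otherwise. By Lemma~\ref{lem:crit}, if $A\sqsubseteq R$ then every profile compatible with $R$ is compatible with $A$.

Conversely, let $A\sim B$ and $m=|B|$. There is a state $R$ with $A\sqsubseteq R$ and $R\sim B$, namely
\begin{equation}\label{eq:rep}
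R=\begin{cases}
A&\text{if $A$ is small},\\
(A^{[m]})^*&\text{if $A$ is large and }m\le d,\\
(A^{[m]})^{[|A|]}&\text{if $A$ is large and }m>d.
\end{cases}
\end{equation}

\subparagraph*{Records.}
To handle unions we compute such a state from additive data. A \emph{mode} consists of a map $\phi$ from profiles to some $\mathbb N^r$ with $\phi(A\cup A')=\phi(A)+\phi(A')$, and a finite down-closed set $D\subseteq\mathbb N^r$. A \emph{record} is a mode together with a point of its set $D$. It is a record \emph{of $A$} if this point is $\phi(A)$.

\begin{lemma}\label{lem:records}
In time $2^{O(d)}$ one can construct modes with $O(4^d/\sqrt d)$ records in total, and a list of states for every record, such that the following hold.
\begin{enumerate}
\item[(a)] If a record of $A$ lists $R$, then $A\sqsubseteq R$.
\item[(b)] If $A\sim B$, some record of $A$ lists a state compatible with $B$. If $A$ is small, some record of $A$ lists $A$ itself.
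\end{enumerate}
Dimensions and coordinates are polynomial in $d$. For $d=1$ there are $7$ records.
\end{lemma}
\begin{proof}
Let $n_\ell$ be the multiplicity of the load $\ell$ in $A$. The \emph{trivial} mode has a single record, which lists $\emptyset^*$. The \emph{exact} mode has $\phi=(n_0,\ldots,n_d)$ and $D=\{\sum n_\ell\le d\}$, and each of its records lists its own profile. These two modes handle the cases where $B$ is empty or $A$ is small.

For $u\in[1,d]$ put $p=d-u+1$ and $v=d-\sum_{\ell\ge u}n_\ell=f_A(p)$. We add the following modes, where sums range over the loads $a\in A$.
\begin{itemize}
\item For each $m\in[p,d]$, take $\phi=(n_u,\ldots,n_d,e)$ with $e=\sum_{a<u}(a+m-d)^+$. The set $D$ is given by $v\ge0$ and $e\le uv$.
\item Take $\phi=(n_u,\ldots,n_d,e,g)$, where $e=\sum_{a<u}a$ and $g$ is the number of loads below $u$. The set $D$ is given by $v\ge0$, $e\le uv$ and $g\le(u+1)v$.
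\end{itemize}
These sets are down-closed. For given $u$ and $v$ there are $\binom{2d-u-v}{d-u}$ vectors $(n_u,\ldots,n_d)$, so \eqref{eq:sum} bounds the number of records.

A record of either kind determines $F_A(y)$ for $y\le p$. The first kind also determines $F_A(m)$ for its own $m$. The second determines $|A|$ and $F_A(m)$ for all $m>d$. If $F_A(p)\ge F_A(m)\ge0$, then by concavity these values determine $A^{[m]}$. In that case a record of the first kind lists $(A^{[m]})^*$. A record of the second kind with $|A|>d$ lists $(A^{[m]})^{[|A|]}$ for each such $m$, and all such $m$ are at most $d+d^2$. This ensures (a).

For (b), let $A\sim B$ with $A$ large and $m=|B|\ge1$. Choose the least $p\ge1$ with $F_A(p)\ge F_A(m)$. Then $p\le\min(m,d)$ and
\[
F_A(p-1)\le F_A(m)\le F_A(p).
\]
In particular $v=f_A(p)\ge0$. If $m\le d$, then $F_A(m)=F_A(p-1)+v(m-p+1)-e$, so $e\le uv$. If $m=d+\beta>d$ and $|A|=d+\alpha$, then $F_A(m)=F_A(p-1)+uv-e-\alpha\beta$. Hence $e\le uv$ and $g=v+\alpha\le(u+1)v$. In both cases $A$ has a record listing the state in \eqref{eq:rep}.

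For $d=1$ we use only three modes. The trivial mode handles $|B|=0$. The mode $\phi=n_1$ with $D=\{0,1\}$ determines $A^{[1]}$ and lists $(A^{[1]})^*$, which handles $|B|=1$. If $|B|\ge2$, then $F_A(2)\ge0$, so $A$ is one of the states $\emptyset,\{0\},\{1\},\{0,0\}$. We use the exact mode on this down-closed set. In total there are $1+2+4$ records.
\end{proof}

The next lemma is multiplication modulo a monomial ideal~\cite{HS}. We include a proof in the style of fast subset convolution~\cite{BHKK}.

\begin{lemma}\label{lem:conv}
Let $D\subseteq[0,q]^r$ be down-closed and let $g,g':D\to\{0,1\}$. The sums $\sum_{x+x'=z}g(x)g'(x')$, for all $z\in D$, can be computed in time $|D|(q+r)^{O(1)}$.
\end{lemma}
\begin{proof}
By splitting $g$ and $g'$, we may assume that they are supported on points of coordinate sum $s$ and $s'$ respectively. Let $X^{\underline x}=\prod_lX_l(X_l-1)\cdots(X_l-x_l+1)$. At a point $y\in\mathbb N^r$ this polynomial is nonzero exactly when $x\le y$ coordinatewise. So the values of a polynomial on $D$, and its coefficients indexed by $D$ in this basis, determine each other. The transformation is a product of triangular maps, one per coordinate. It can be applied and inverted one coordinate at a time without leaving $D$.

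Evaluate $\sum g(x)X^{\underline x}$ and $\sum g'(x)X^{\underline x}$ on $D$, multiply the values, and transform back. The product $X^{\underline x}X^{\underline{x'}}$ equals $X^{\underline{x+x'}}$ plus terms of lower total degree. So the coefficients of total degree $s+s'$ are the required sums. All numbers have polynomially many bits.
\end{proof}

\begin{theorem}\label{thm:cw}
Given a clique-width expression, \dOr\ can be solved in time $2^{O(d)}C_d^{\cw}n^{O(1)}$, where $C_d=O(4^d/\sqrt d)$ and $C_1=7$.
\end{theorem}
\begin{proof}
Let $C_d$ be the larger of $|\mathcal S|$ and the number of records. We may assume that no join is applied to two labels that already have an edge between them~\cite{CO}.

A \emph{signature} assigns a profile to each label. We view it as an edgeless loaded labelled graph. We evaluate the expression bottom-up, replacing subexpressions by signatures. A leaf receives the profile $\{0\}$ if it is kept and $\emptyset$ if it is deleted. A union or a renaming takes unions of profiles. A join chooses a valid orientation of its biclique and adds the in-degrees to the loads. After each operation, every affected profile $A$ is replaced by a state $R$ with $A\sqsubseteq R$. Labels that do not occur in the subexpression must keep the empty profile, so no pair of vertices is ever joined twice.

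Fix the choices at the leaves. Call a partly evaluated expression \emph{feasible} if the graph it builds has a valid orientation. Unions and renamings do not change this graph. The expression is feasible before a join if and only if it is feasible after some choice at that join.

Now consider replacing $A$ by $R$. The vertices of $A$ are pairwise non-adjacent and have the same neighbours. A valid orientation of all other edges gives these neighbours a profile $B$, and it can be completed exactly when $A\sim B$. Thus a replacement never makes an infeasible expression feasible. Moreover, the state from \eqref{eq:rep} or from Lemma~\ref{lem:records}(b) preserves feasibility. It follows that the kept vertices induce a $d$-orientable graph if and only if the evaluation can be completed.

For each subexpression and each signature in $\mathcal S^{\cw}$, we compute the largest number of kept leaves in an evaluation with that result. At unions we allow only the replacements listed by records. Leaves are immediate, and for a renaming we try all states of the affected label.

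\emph{Joins.} We try all old states $R_1,R_2$ and new states $R_1',R_2'$ of the two labels. Apart from a possible bound on $|A|$, the condition $A\sqsubseteq R_l'$ says that any $x$ loads of $A$ sum to at most $h_l(x)$. Here $h_l$ is $F_B$ if $R_l'=B^*$, and $R'_l(\cdot)$ otherwise. It is concave, with $h_l(0)=0$ and $h_l(1)\le d$ whenever $h_l(1)$ is defined. If the size bounds hold, a suitable orientation exists if and only if
\[
R_1(x)+R_2(y)+xy\le h_1(x)+h_2(y)\qquad\text{for all }x\le|R_1|,\ y\le|R_2|.
\]
Necessity is clear. For sufficiency, let $V_1,V_2$ be the sides of the biclique. The inequalities say that the supermodular function $\ell(U)+|E(U)|$ is at most the submodular function $h_1(|U\cap V_1|)+h_2(|U\cap V_2|)$. Both are integral and vanish on $\emptyset$. Frank's separation theorem~\cite{Fra} gives an integer vector $z$ such that $z(U)$ lies between them for every $U$. Hakimi's theorem, applied to $z-\ell$, gives the orientation. So each choice is tested in time polynomial in $d$.

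\emph{Unions.} For each pair of table values, take the two sets of signatures that have these values in the two children. Convert each set, one label at a time, into the set of all tuples of records of its members. For every choice of one mode per label, apply Lemma~\ref{lem:conv} to the product of the corresponding sets $D$. As this product is down-closed, we find every tuple of records of a union of two signatures. Then convert back, one label at a time, using the lists.

All intermediate tables have at most $C_d^{\cw}$ entries. The sizes of the products, summed over all choices of modes, are also at most $C_d^{\cw}$. Hence every operation takes time $2^{O(d)}C_d^{\cw}n^{O(1)}$.
\end{proof}

Together with Theorem~\ref{thm:seth}, this shows that $O^*(7^{\cw})$ is the optimal running time for \textsc{Pseudoforest Deletion} under the SETH.

\section{NP-hardness for Bounded Clique-Width}

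The reduction of Theorem~\ref{thm:seth} lists all states, so its size is exponential in $d$. We now pass $d$ bits through one label using only polynomially many vertices. The bits are read and written one at a time.

\subparagraph*{Construction.}
Take a \textsc{3-SAT} formula with $m$ clauses and $N=rd$ variables. Arrange the variables in $r$ \emph{rows}, and number those of each row from $1$ to $d$. The loaded graph $H$ has $r\binom{d+1}2+1$ blocks of $m$ columns. In each block, every clause is assigned to one column.
\begin{enumerate}
\item For every variable and column, make a choice gadget with groups $b=0$ and $b=1$. If the variable has number $j$, group $b$ consists of an out-vertex of capacity $j-1+b$ and an in-vertex of capacity $j-b$.
\item For every row, make all of its out-vertices in a column adjacent to all of its in-vertices in the next column.
\item For every column, make a choice gadget with one single-vertex group, of load $0$, for each literal of its clause. Put this vertex in conflict with both vertices of the group in that column that falsifies the literal.
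\end{enumerate}

\begin{lemma}\label{lem:npcorrect}
The formula is satisfiable if and only if an admissible set of $H$ reaches the target.
\end{lemma}
\begin{proof}
Given a satisfying assignment, select its groups in every column, and select a true literal of each clause. Direct each edge towards the end with the larger number. If the numbers are equal, direct it towards the out-vertex when $b=1$ and towards the in-vertex when $b=0$. This orientation is valid.

Conversely, suppose that a row has values $b_1,\ldots,b_d$ in one column and $b'_1,\ldots,b'_d$ in the next. The first $j$ selected out-vertices and the first $j$ selected in-vertices between these columns span $j^2$ edges. Their total capacity is $j^2+\sum_{l\le j}(b_l-b'_l)$. So no prefix sum of a row increases from one column to the next.

The sum of all prefix sums of all rows lies in $[0,r\binom{d+1}2]$, and it drops whenever the assignment changes. Hence the assignment is constant on some block. By step~3 it satisfies every clause.
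\end{proof}

\begin{lemma}\label{lem:npwidth}
The graph $\hat H$ has linear clique-width at most $r+12$.
\end{lemma}
\begin{proof}
Proceed column by column. Place the clause gadget first, and then the variable gadgets, row by row. We allow three classes for the current clause gadget and four for the current variable gadget. The other out-vertices with later neighbours form one class per row, except that the current row has two. The vertices added in $\hat H$ need two classes, and the vertices without later neighbours need one. So the ordering has width at most $r+11$.
\end{proof}

\begin{theorem}\label{thm:np}
When $d$ is part of the input, \dOr\ is NP-hard on graphs given with a linear expression with $13$ labels. Under the ETH, it cannot be solved on these graphs in time $2^{o(d)}n^{O(1)}$. In particular, it cannot be solved in time $2^{o(d\cdot\cw)}n^{O(1)}$.
\end{theorem}
\begin{proof}
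Take $r=1$ and $d=N$. The graph $\hat H$ and its expression can be built in polynomial time. The theorem follows from Lemmas~\ref{lem:gadget}, \ref{lem:npcorrect} and~\ref{lem:npwidth}.
\end{proof}

\end{document}
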